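\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\lcm}{lcm}

\title{A Helly theorem for curves of genus zero and one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, in characteristic zero, a curve in affine space is rational (respectively, of genus at most one) as soon as all its projections to $117$ coordinates are, whatever its degree and the dimension of the ambient space. The proof rests on a ramification bound for components of reducible fibre products, obtained from an isoperimetric inequality for edge-transitive graphs.
\end{abstract}

\maketitle

\section{Introduction}
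By L\"uroth's theorem, every projection of a rational curve is rational. This note is about the converse: can one recognize a rational curve in $\mathbb{A}^N$ from its projections to a bounded number of coordinates? By Faltings's theorem, the same question for genus at most one asks whether finiteness of rational points is always visible on a bounded number of coordinates. We answer both questions positively, with an absolute bound.

Throughout, $k$ is an algebraically closed field of characteristic zero. A \emph{function field} is a finitely generated extension $F/k$ of transcendence degree one, and $X_F$ is its smooth projective curve. We call $F$ \emph{rational} if it has genus zero, and we also assign genus zero to $k$ itself. Composita and Galois closures are taken inside a fixed algebraic closure.

\begin{theorem}\label{thm:helly}
Let $L=k(f_1,\ldots,f_N)$ be a function field and let $\gamma\in\{0,1\}$. If every subfield generated over $k$ by at most $117$ of the $f_i$ has genus at most $\gamma$, then $L$ has genus at most $\gamma$.
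\end{theorem}

In general, boundedly many of the $f_i$ do not generate $L$. For example, let $a_1,\ldots,a_N\in k$ be distinct and let $f_i=\sqrt{t-a_i}$. Then no $f_i$ can be omitted, and $L$ has genus
\begin{equation}\label{eq:example}
1+2^{N-2}(N-3).
\end{equation}
This example also shows that $117$ cannot be replaced by $2$ when $\gamma=0$, nor by $3$ when $\gamma=1$.

The arithmetic form of the theorem reads as follows.

\begin{theorem}\label{thm:points}
Let $K$ be a finitely generated field of characteristic zero and let $X\subset\mathbb{A}^N_K$ be a geometrically integral curve such that $X(K')$ is finite for every finite extension $K'/K$. Then there is a projection to at most $117$ coordinates under which the closure of the image of $X$ is a curve with the same property.
\end{theorem}

We also obtain a bound on minimal sets of generators. By \eqref{eq:example}, it is optimal up to a term of size $O(\log\log g)$.

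\begin{theorem}\label{thm:generators}
If $L$ is a function field of genus $g\geq 2$, then every set of generators of $L/k$ contains a set of at most $117+\log_2(g-1)$ generators.
\end{theorem}

There is no such bound in genus zero: if $n$ is a product of $N$ distinct primes $p_i$, then the functions $t^{n/p_i}$ form a minimal set of generators of $k(t)$.

These results follow from two statements on composita of covers. For Galois covers, the genus of a compositum is governed by the ramification indices, and the problem is easy (Lemma \ref{lem:galois}). For arbitrary covers, the compositum is only one component of the fibre product, and the ramification of the factors does not determine its genus. Our first technical result deals with this difficulty.

A \emph{signature} on a rational curve $Y$ is a function $\mu:Y(k)\to\{1,2,\ldots,\infty\}$ which equals $1$ outside a finite set. Its \emph{type} is the list of its values different from $1$.

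\begin{theorem}\label{thm:two}
Let $E$ be a function field of genus at most one. Let $A,B\subset E$ be rational function fields with $AB=E$ and $C:=A\cap B\neq k$. Suppose that $[E:A]\geq[E:B]\geq 2^{15}$.

Then there is a signature $\mu$ on $X_C$ of type
\[
(\infty,\infty),\quad(2,2,\infty),\quad(2,2,2,2),\quad(3,3,3),\quad(2,4,4)\quad\text{or}\quad(2,3,6)
\]
such that, for all but at most $1346$ points $x$ of $X_A$, the map $\pi:X_A\to X_C$ has ramification index $\mu(\pi(x))$ at $x$.
\end{theorem}

These six types are those of power maps, Chebyshev polynomials and Latt\`es maps. However, $\pi$ need not be such a map. Indeed, let $a,b$ be large coprime integers, and let $y=(1-u^a)/(1-u^{a+b})$ and $x=u^by$. Then $x^a(1-x)^b=y^a(1-y)^b$. For $A=k(x)$ and $B=k(y)$, the map $\pi$ is the indecomposable polynomial $x^a(1-x)^b$.

Our second technical result says that, in a long irredundant family of covers, many members lie in a single Galois cover of genus at most one. Given finite extensions $F_1,\ldots,F_N$ of a function field $F$ and a subset $J$ of $[N]:=\{1,\ldots,N\}$, we write $F_J$ for the compositum of the $F_j$ with $j\in J$, and $F_\emptyset=F$. The family is \emph{irredundant} if $F_i\not\subset F_{[N]\setminus\{i\}}$ for every $i$.

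\begin{theorem}\label{thm:many}
Let $r\geq 14$ and $N\geq 6r+33$, and let $F_1,\ldots,F_N$ be an irredundant family of finite extensions of a function field $F$. Suppose that $F_J$ is rational if $|J|\leq N-2$, and has genus at most one if $|J|=N-1$.

Then there is a subset $R\subset[N]$ with $|R|=r$ such that the Galois closure of $F_{[N]}$ over $F_{[N]\setminus R}$ has genus at most one.
\end{theorem}

The study of fibre products with a component of small genus goes back to Ritt \cite{Ritt}; for polynomials, see Fried \cite{Fried}, Bilu--Tichy \cite{BT} and Avanzi--Zannier \cite{AZ}, where the polynomials $x^a(1-x)^b$ also appear. The work closest to ours is that of Pakovich. He proved in \cite{Pak1} that, if the Galois closure of a rational function $f$ has genus at least two, then the genus of an irreducible curve $f(x)=g(y)$ grows linearly with $\deg g$, and he treated components of reducible fibre products in \cite{Pak2}. These bounds are designed for one cover of much larger degree than the other, and Lemma \ref{lem:base} below is an estimate of the same kind. The principle that small genus forces nearly constant ramification indices is also central to the work of Neftin and Zieve \cite{NZ}. In Theorem \ref{thm:two}, we assume neither that $A$ and $B$ are linearly disjoint over $C$, nor that one degree is much larger than the other. We know of no earlier statement of Theorem \ref{thm:helly}, with any constant.

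To prove Theorem \ref{thm:two}, we view the sheets of $E/C$ as the edges of a graph on the sheets of $A/C$ and $B/C$. The Riemann--Hurwitz formula says that ramification indices rarely change along an edge. We then show that this graph has no small cuts, using the method of atoms of Watkins \cite{Watkins} and Mader \cite{Mader} in the form developed by Hamidoune \cite{Ham}. The classification of finite simple groups is not used.

Our results concern curves only. We do not prove the analogue for rationally connected varieties of higher dimension (Remark \ref{rem:higher}), and we do not determine the optimal constant.

\section{Proof of Theorems \ref{thm:two} and \ref{thm:many}}

For a signature $\mu$ on a rational curve, put
\[
\delta(\mu)=-2+\sum_y\Big(1-\frac1{\mu(y)}\Big),
\]
where $1/\infty=0$. We call $\mu$ \emph{hyperbolic} if $\delta(\mu)>0$. We will use the following classical facts.

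\begin{lemma}\label{lem:signature}
Let $\mu$ be a signature on a rational curve $X_F$.
\begin{enumerate}
\item The signature $\mu$ is not hyperbolic if and only if its type has at most two entries, or is $(2,2,m)$ with $m\leq\infty$, or $(2,3,m)$ with $m\leq6$, or one of $(2,4,4)$, $(3,3,3)$, $(2,2,2,2)$.
\item If $\mu$ is hyperbolic, then $\delta(\mu)\geq\delta(\min(\mu,7))\geq 1/42$.
\item If $\mu$ is given by the ramification indices of a finite Galois extension of $F$, then this extension has genus at least two if and only if $\mu$ is hyperbolic.
\end{enumerate}
\end{lemma}
\begin{proof}
The first statement is the usual list of solutions of $\delta(\mu)\leq 0$. It shows that $\min(\mu,7)$ is hyperbolic whenever $\mu$ is, and the bound $1/42$ is that of Hurwitz. The last statement is the Riemann--Hurwitz formula.
\end{proof}

Let $E/C$ be a finite extension of function fields, contained in a finite Galois extension $\widetilde E/C$. The \emph{sheets} of $E/C$ are the $C$-embeddings $E\to\widetilde E$. For each point $y$ of $X_C$, we choose a generator $\sigma_y\in\Gal(\widetilde E/C)$ of an inertia group over $y$. The points of $X_E$ over $y$ correspond to the cycles of $\sigma_y$ on the sheets, and the ramification index of a point is the length of its cycle. This correspondence is compatible with restriction to intermediate fields.

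The combinatorial input is the following inequality.

\begin{lemma}[No small cuts]\label{lem:graph}
Consider a finite connected simple bipartite graph with parts $U$ and $V$, and a group $G$ of automorphisms which preserves the parts and is transitive on the edges. Let $m\geq 1$ be the degree of the vertices in $U$, and $n$ that of the vertices in $V$. For $P\subset U$, let $d_v(P)$ be the number of neighbours of $v\in V$ in $P$, and put
\[
\kappa(P)=\frac1m\sum_{v\in V}\min\big(d_v(P),\,n-d_v(P)\big).
\]
Then $\kappa(P)\geq\frac14\min\big(|P|,\,|U\setminus P|,\,\lfloor n/3\rfloor\big)$.
\end{lemma}
\begin{proof}
Let $s$ be the minimum on the right; we may assume that $s\geq1$. The function $\kappa$ is invariant under $G$ and under taking complements. Since $x\mapsto\min(x,n-x)$ is concave, all subsets $Q,Q'\subset U$ satisfy
\begin{equation}\label{eq:submodular}
\kappa(Q\cap Q')+\kappa(Q\cup Q')\leq\kappa(Q)+\kappa(Q').
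\end{equation}
Call $Q\subset U$ \emph{admissible} if $s\leq|Q|\leq|U|-s$. Among the admissible sets minimizing $\kappa$, choose $Q$ of least cardinality, so that $|Q|\leq|U|/2$. As $P$ is admissible, it is enough to prove that $\kappa(Q)\geq|Q|/4$. We refer to the $G$-translates of $Q$ as \emph{atoms}.

Two distinct atoms have fewer than $s$ common elements. Indeed, suppose that $gQ\neq Q$ and $|Q\cap gQ|\geq s$. The complement of $Q\cup gQ$ has $|U|-2|Q|+|Q\cap gQ|\geq s$ elements. Thus $Q\cap gQ$ and $Q\cup gQ$ are admissible, and by \eqref{eq:submodular} both minimize $\kappa$. This contradicts the minimality of $|Q|$.

Write $\mathcal N(z)$ for the set of neighbours of a vertex $z$. The stabilizer $G_z$ is transitive on $\mathcal N(z)$. If $d_v(Q)\geq 2n/3$, then $|Q\cap gQ|\geq n/3\geq s$ for every $g\in G_v$. Hence $Q$ is stable under $G_v$, and $\mathcal N(v)\subset Q$. It follows that
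\begin{equation}\label{eq:partial}
\min\big(d_v(Q),\,n-d_v(Q)\big)\geq \tfrac12 d_v(Q)\qquad\text{whenever }\mathcal N(v)\not\subset Q.
\end{equation}

We claim that every $u\in Q$ has at most $m/2$ neighbours $v$ with $\mathcal N(v)\subset Q$. Suppose that some $u$ has more. Since $G$ is transitive on $V$, every $\mathcal N(v)$ then lies in an atom $\alpha(v)$, which is unique because $n\geq s$. The map $\alpha$ is $G$-equivariant, so its non-empty fibres on $\mathcal N(u)$ all have the same size. One of them has more than $m/2$ elements, and therefore $\alpha$ is constant on $\mathcal N(u)$. By transitivity, the same holds at every vertex of $U$. As the graph is connected, $\alpha$ is constant. This gives $Q=U$, a contradiction.

By the claim, at least $m|Q|/2$ edges join $Q$ to a vertex $v$ with $\mathcal N(v)\not\subset Q$. Now \eqref{eq:partial} gives $m\kappa(Q)\geq m|Q|/4$.
\end{proof}

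\begin{proof}[Proof of Theorem \ref{thm:two}]
The field $C$ has finite index in $E$, and is rational by L\"uroth's theorem. Let $\widetilde E$ be the Galois closure of $E/C$ and let $G=\Gal(\widetilde E/C)$. Put $m=[E:A]$, $n=[E:B]$ and $a=[A:C]$.

Let $U$ and $V$ be the sets of sheets of $A/C$ and $B/C$. For each sheet $\iota$ of $E/C$, draw an edge between $\iota|_A$ and $\iota|_B$. The resulting bipartite graph is simple because $E=AB$, and $G$ is transitive on its edges. It is connected because the stabilizers $\Gal(\widetilde E/A)$ and $\Gal(\widetilde E/B)$ of the ends of one edge generate $\Gal(\widetilde E/A\cap B)=G$. The degrees are $m$ on $U$ and $n$ on $V$. In particular, $a=|U|\geq n\geq2^{15}$.

For $y\in X_C$ and a vertex $z$, let $\nu_y(z)$ be the length of the cycle of $\sigma_y$ through $z$. The cycle through an edge $uv$ has length $\lambda_y(uv)=\lcm(\nu_y(u),\nu_y(v))$. The corresponding point of $X_E$ has ramification index $\lambda_y(uv)/\nu_y(u)$ over $X_A$. The Riemann--Hurwitz formula for $E/A$ therefore reads
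\[
\sum_y\sum_{uv}\Big(\frac1{\nu_y(u)}-\frac1{\lambda_y(uv)}\Big)=2g(E)-2+2m\leq2m.
\]
The analogous sum for $E/B$ is at most $2n\leq2m$. By the triangle inequality,
\begin{equation}\label{eq:variation}
\sum_y\sum_{uv}\Big|\frac1{\nu_y(u)}-\frac1{\nu_y(v)}\Big|\leq4m.
\end{equation}

Put $P_{y,j}=\{u\in U:\nu_y(u)\leq j\}$, and let $b_{y,j}$ be the number of edges having exactly one end $z$ with $\nu_y(z)\leq j$. At a vertex $v\in V$, the number of such edges is $d_v(P_{y,j})$ or $n-d_v(P_{y,j})$. Hence $b_{y,j}\geq m\kappa(P_{y,j})$. The left side of \eqref{eq:variation} equals $\sum_y\sum_{j\geq1}b_{y,j}/(j(j+1))$, so that
\[
\sum_y\sum_{j=1}^6\kappa(P_{y,j})\leq 42\cdot 4=168.
\]
Since $\lfloor n/3\rfloor>672$, Lemma \ref{lem:graph} yields
\begin{equation}\label{eq:defect}
\sum_y t_y\leq672,\qquad\text{where }\ t_y:=\sum_{j=1}^6\min\big(|P_{y,j}|,\,a-|P_{y,j}|\big).
\end{equation}

Define $\mu(y)$ to be the least $j\leq6$ with $|P_{y,j}|>a/2$, and put $\mu(y)=\infty$ if there is no such $j$. If $\mu(y)$ is finite, at most $t_y$ elements $u\in U$ satisfy $\nu_y(u)\neq\mu(y)$. If $\mu(y)=\infty$, at most $t_y$ of them satisfy $\nu_y(u)\leq6$. Thus the number $c_y=\sum_{u\in U}1/\nu_y(u)$ of points of $X_A$ over $y$ satisfies
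\[
\Big|c_y-\frac a{\mu(y)}\Big|\leq t_y\quad\text{if }\mu(y)<\infty,\qquad c_y\leq\frac a7+t_y\quad\text{if }\mu(y)=\infty.
\]

We insert these estimates in the Riemann--Hurwitz formula $\sum_y(a-c_y)=2a-2$. The upper bounds for $c_y$ give $a\,\delta(\min(\mu,7))\leq670$. As $a>42\cdot670$, Lemma \ref{lem:signature}.(2) shows that $\mu$ is not hyperbolic. The lower bounds for $c_y$ give
\begin{equation}\label{eq:cusps}
0\leq\sum_{\mu(y)=\infty}c_y\leq a\,\delta(\mu)+674.
\end{equation}
As $a>30\cdot674$, we get $\delta(\mu)>-1/30$. By the list in Lemma \ref{lem:signature}.(1), a signature with values in $\{1,\ldots,6,\infty\}$ and $\delta<0$ has $\delta\leq-1/30$. Hence $\delta(\mu)=0$, and $\mu$ has one of the six stated types.

Finally, at most $674$ points of $X_A$ lie over the points with $\mu(y)=\infty$, by \eqref{eq:cusps}. Among the other points, at most $672$ have the wrong ramification index, by \eqref{eq:defect}.
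\end{proof}

Three more lemmas are needed for Theorem \ref{thm:many}. The first removes the exceptional points of Theorem \ref{thm:two} by passing to a step in a tower.

\begin{lemma}\label{lem:tower}
Let $C\subset A$ be rational function fields satisfying the conclusion of Theorem \ref{thm:two}. Let $C\subset A_0\subset A_1\subset A_2\subset A_3\subset A$ be intermediate fields with $[A:A_3]\geq2^{16}$. Then, for some $j\in\{0,1,2\}$, the Galois closure of $A_{j+1}/A_j$ has genus at most one.
\end{lemma}
\begin{proof}
Call $x\in X_A$ \emph{exceptional} if its ramification index over $X_C$ differs from $\mu(\pi(x))$. Let $z\in X_{A_j}$ lie over $y\in X_C$ with ramification index $e$. If $\mu(y)$ is finite and divisible by $e$, we call $z$ \emph{good} and put $\mu_j(z)=\mu(y)/e$. Otherwise, we call $z$ \emph{bad} and put $\mu_j(z)=\infty$. This defines a signature $\mu_j$ on the rational curve $X_{A_j}$.

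A non-exceptional point of $X_A$ lies over a good point $z$ of $X_{A_j}$, with ramification index $\mu_j(z)$. Thus, with $d=[A:A_j]$, at most $d/\mu_j(z)$ non-exceptional points lie over any given $z$. The Riemann--Hurwitz formula for $A/A_j$ gives
\[
2d-2\geq d\,(\delta(\mu_j)+2)-1346.
\]
Since $d\geq 2^{16}>42\cdot1346$, the signature $\mu_j$ is not hyperbolic. In particular, the number $\beta_j$ of bad points of $X_{A_j}$ is at most two.

Every point over a bad point is bad, so $\beta_0\leq\beta_1\leq\beta_2\leq\beta_3\leq2$. Choose $j$ with $\beta_j=\beta_{j+1}$. Then all bad points of $X_{A_{j+1}}$ lie over bad points of $X_{A_j}$. Consequently, every point over a good point $z\in X_{A_j}$ is good, and its ramification index over $z$ divides $\mu_j(z)$. The ramification index of the Galois closure of $A_{j+1}/A_j$ at $z$ is the least common multiple of these indices. Hence the signature of this Galois closure is everywhere at most $\mu_j$, and we conclude by Lemma \ref{lem:signature}.(3).
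\end{proof}

\begin{lemma}[Base change]\label{lem:base}
Let $M\subset D$ be rational function fields, and let $M'/M$ be a finite extension whose Galois closure $\widetilde M$ has genus at most one. If $DM'$ has genus at most one and $[DM':D]\geq2^{13}$, then $D\widetilde M$ has genus at most one.
\end{lemma}
\begin{proof}
Let $G=\Gal(\widetilde M/M)$. We first check that a non-trivial element $\tau$ of an inertia group of $G$ fixes at most $60$ sheets of $M'/M$.

If $\widetilde M$ is rational, then $G$ is a finite subgroup of $\mathrm{PGL}_2(k)$. It is thus cyclic, dihedral, or of order at most $60$. The last case is clear. In a faithful transitive action of a cyclic or dihedral group, a non-trivial element has at most two fixed points.

If $\widetilde M$ has genus one, the inertia group $\langle\sigma_y\rangle$ containing $\tau$ has order at most six. A sheet fixed by $\tau$ lies in a cycle of $\sigma_y$ whose length is a proper divisor of this order. Such a cycle has length at most three, and corresponds to a branch point of the Galois cover $X_{\widetilde M}\to X_{M'}$. This cover has at most four branch points, so $\tau$ fixes at most twelve sheets.

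Restriction identifies $\Gal(D\widetilde M/D)$ with a subgroup of $G$ and maps inertia groups into inertia groups. The $n=[DM':D]$ sheets of $DM'/D$ form an orbit of this subgroup on the sheets of $M'/M$. Let $\rho$ be the signature of $D\widetilde M/D$. By Burnside's lemma, the number of points of $X_{DM'}$ over $z\in X_D$ is at most $(n+60(\rho(z)-1))/\rho(z)$. The Riemann--Hurwitz formula for $DM'/D$ now gives
\[
2n\geq(n-60)\sum_z\Big(1-\frac1{\rho(z)}\Big).
\]
Thus $\delta(\rho)\leq120/(n-60)<1/42$, and Lemma \ref{lem:signature} applies.
\end{proof}

\begin{lemma}[The Galois case]\label{lem:galois}
Let $D_1,\ldots,D_r$ be finite Galois extensions of a rational function field $D$. If their compositum has genus at least two, then so does the compositum of some subfamily with at most twelve members.
\end{lemma}
\begin{proof}
The signature $\rho$ of the compositum is hyperbolic. It is the pointwise least common multiple of the signatures of the $D_i$. If $\rho$ differs from $1$ at five or more points, choose five of them, and for each one an extension $D_i$ ramified there. These extensions suffice.

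Otherwise, there are at most four branch points. At each branch point $z$, we can choose at most three of the $D_i$ whose ramification indices have least common multiple either equal to $\rho(z)$ or at least $8$. Indeed, a least common multiple at least doubles each time it grows. The signature $\rho'$ of the compositum of the chosen fields satisfies $\min(\rho',7)=\min(\rho,7)$. By Lemma \ref{lem:signature}.(2), it is hyperbolic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:many}]
Since the family is irredundant, each new index enlarges the compositum. Therefore
\begin{equation}\label{eq:growth}
[F_{J'}:F_J]\geq2^{|J'\setminus J|}\qquad\text{for all }J\subset J'\subset[N].
\end{equation}
Choose disjoint subsets $J_1,J_2\subset[N]$ with $3r+16$ elements each. Their union has at most $N-1$ elements. Hence $A=F_{J_1}$ and $B=F_{J_2}$ are rational, and $E=AB$ has genus at most one. The field $C=A\cap B$ contains $F$. After exchanging $J_1$ and $J_2$ if necessary, we have $[E:A]\geq[E:B]$. By \eqref{eq:growth}, Theorem \ref{thm:two} applies.

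Choose $I_0\subset I_1\subset I_2\subset I_3\subset J_1$ with $|I_j|=jr$, and put $A_j=CF_{I_j}$. Then
\[
[A:A_3]\geq[BA:BA_3]=[F_{J_1\cup J_2}:F_{I_3\cup J_2}]\geq2^{16}.
\]
By Lemma \ref{lem:tower}, there is a $j$ such that the Galois closure of $A_{j+1}/A_j$ has genus at most one. Put
\[
R=I_{j+1}\setminus I_j,\qquad M=A_j,\qquad D=F_{[N]\setminus R}.
\]
The field $D$ is rational. It contains $B$ and $F_{I_j}$, and hence $M$.

For $S\subset R$, let $\widetilde M_S$ be the Galois closure of $MF_S/M$. It has genus at most one, because $MF_S\subset A_{j+1}$. If $|S|=13$, then $S\neq R$, so $DF_S$ has genus at most one; moreover $[DF_S:D]\geq2^{13}$ by \eqref{eq:growth}. Lemma \ref{lem:base} shows that $D\widetilde M_S$ has genus at most one for every such $S$.

Now $D\widetilde M_S$ is the compositum of the Galois extensions $D\widetilde M_{\{i\}}$ of $D$, for $i\in S$. By Lemma \ref{lem:galois}, the field $D\widetilde M_R$ has genus at most one. It is Galois over $D$ and contains $DF_R=F_{[N]}$, which proves the theorem.
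\end{proof}

\section{Coordinate projections}

For $\gamma=1$, Theorem \ref{thm:helly} follows quickly from Theorem \ref{thm:many}. For $\gamma=0$, we also have to exclude quotients of a curve of genus one. We do so with a Helly property of cosets in abelian groups, for which see Domokos \cite{Dom}. We include a proof of the form that we need.

\begin{lemma}\label{lem:cosets}
Let $T$ be a finite abelian group generated by two elements, and let $t_1,\ldots,t_4\in T$. Then there is an element $t\in T$ which lies in every coset, of any subgroup, that contains $t_i$ for at least three indices $i$.
\end{lemma}
\begin{proof}
A coset is the product of its primary components, so we may assume that $T$ is a $p$-group. Lift the $t_i$ along a surjection $\mathbb{Z}_p^2\to T$. Four points of $\mathbb{Q}_p^2$ are affinely dependent. Dividing a relation by a coefficient of least valuation, we find an index $i$ and $\lambda_j\in\mathbb{Z}_p$ with
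\[
t_i=\sum_{j\neq i}\lambda_jt_j,\qquad\sum_{j\neq i}\lambda_j=1.
\]
Thus any coset containing the $t_j$ with $j\neq i$ also contains $t_i$, and we can take $t=t_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:helly}]
Suppose that $L$ has genus greater than $\gamma$. We may assume that $f_1\notin k$. Put $F=k(f_1)$. Among the finite extensions $F(f_i)$ of $F$, choose a minimal subfamily $F_1,\ldots,F_n$ whose compositum has genus greater than $\gamma$. This family is irredundant, and $F_J$ has genus at most $\gamma$ for every proper subset $J\subset[n]$. Since $F_{[n]}$ is generated by at most $n+1$ of the $f_i$, we have $n\geq117$.

The field $F_J$ is rational if $|J|\leq n-2$. Indeed, suppose that it has genus one. Then each $F_{J\cup\{i\}}$ has genus one, and so is unramified over $F_J$. The compositum $F_{[n]}$ is then unramified over $F_J$ too, and has genus $g(F_J)\leq\gamma$, a contradiction.

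We may therefore apply Theorem \ref{thm:many} with $r=14$. We obtain $R\subset[n]$ with $|R|=14$ such that the Galois closure $\widetilde L$ of $F_{[n]}$ over $D=F_{[n]\setminus R}$ has genus at most one. If $\gamma=1$, this is already a contradiction.

Assume that $\gamma=0$. Then $F_{[n]}$ and $\widetilde L$ have genus one. Let $G=\Gal(\widetilde L/D)$, and let $\chi:G\to k^\times$ be the character given by the action on the regular differentials of $X_{\widetilde L}$. Its kernel $T$ is a finite group of translations, and so is abelian and generated by two elements. Its image is cyclic of order dividing $4$ or $6$. The fixed field of a subgroup $H\subset G$ has genus one if $H\subset T$, and is rational otherwise.

For $i\in R$, put $H_i=\Gal(\widetilde L/DF_i)$. Then $\bigcap_{j\in R}H_j\subset T$, whereas $\bigcap_{j\neq i}H_j\not\subset T$ for each $i\in R$. Fix a primitive cube root of unity $\omega$. For each $i\in R$, we can choose $g_i\in\bigcap_{j\neq i}H_j$ with $\chi(g_i)\in\{-1,\omega\}$. At least four of these elements have the same image $\zeta$ under $\chi$. After renumbering, they are $g_1,\ldots,g_4$. Write $g_i=t_ig_1$ with $t_i\in T$, for $i=1,\ldots,4$.

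For every $j\in R$, the set $\{t\in T: tg_1\in H_j\}$ is a coset of $T\cap H_j$ which contains $t_i$ for at least three indices $i$. By Lemma \ref{lem:cosets}, these cosets have a common element $t$. Then $tg_1$ lies in every $H_j$, and hence in $T$. This contradicts $\chi(tg_1)=\zeta\neq1$.
\end{proof}

The two remaining statements of the introduction follow at once.

\begin{proof}[Proof of Theorem \ref{thm:points}]
A geometrically integral curve over $K$ of geometric genus at most one has infinitely many points over some finite extension of $K$. Hence $X$ has geometric genus at least two. Apply Theorem \ref{thm:helly}, with $k=\overline K$ and $\gamma=1$, to the coordinate functions on $X_{\overline K}$. We find a projection to at most $117$ coordinates such that the closure $Y$ of the image of $X$ is a curve of geometric genus at least two. By Faltings's theorem \cite{Fal1,Fal2}, such a curve has only finitely many points over any finitely generated field of characteristic zero over which it is defined.
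\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generators}]
We may assume that the set of generators is finite. By Theorem \ref{thm:helly}, some subset with at most $117$ elements generates a subfield $L_0$ of genus at least two. The Riemann--Hurwitz formula gives $[L:L_0]\leq g-1$. Adjoining a generator which is not yet in the subfield divides the index by at least two. Thus at most $\log_2(g-1)$ further generators are needed.
\end{proof}

\begin{remark}[Higher dimension]\label{rem:higher}
One may ask whether there is a constant $h(d)$ such that a $d$-dimensional variety in $\mathbb{A}^N$ is rationally connected whenever all its projections to $h(d)$ coordinates are. Hypersurfaces of large degree show that $h(d)\geq d+1$, and Theorem \ref{thm:helly} gives $h(1)\leq117$. Our argument does not extend to $d\geq2$. It depends on the fact that a cover of degree $m$ between curves of genus at most one has at most $2m$ ramification points, and we know of no substitute for this bound in higher dimension.
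\end{remark}

\begin{thebibliography}{Ham96}

\bibitem[AZ03]{AZ}
R.~M. Avanzi and U.~M. Zannier.
\newblock The equation $f(X)=f(Y)$ in rational functions $X=X(t)$, $Y=Y(t)$.
\newblock {\em Compositio Math.}, 139:263--295, 2003.

\bibitem[BT00]{BT}
Yu.~F. Bilu and R.~F. Tichy.
\newblock The Diophantine equation $f(x)=g(y)$.
\newblock {\em Acta Arith.}, 95:261--288, 2000.

\bibitem[Dom07]{Dom}
M.~Domokos.
\newblock Typical separating invariants.
\newblock {\em Transform. Groups}, 12:49--63, 2007.

\bibitem[Fal83]{Fal1}
G.~Faltings.
\newblock Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern.
\newblock {\em Invent. Math.}, 73:349--366, 1983.

\bibitem[Fal84]{Fal2}
G.~Faltings.
\newblock Complements to Mordell.
\newblock In {\em Rational points (Bonn, 1983/1984)}, Aspects Math., E6, pages 203--227. Vieweg, Braunschweig, 1984.

\bibitem[Fri73]{Fried}
M.~Fried.
\newblock On a theorem of Ritt and related Diophantine problems.
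\newblock {\em J. Reine Angew. Math.}, 264:40--55, 1973.

\bibitem[Ham96]{Ham}
Y.~O. Hamidoune.
\newblock An isoperimetric method in additive theory.
\newblock {\em J. Algebra}, 179:622--630, 1996.

\bibitem[Mad71]{Mader}
W.~Mader.
\newblock Minimale $n$-fach kantenzusammenh\"angende Graphen.
\newblock {\em Math. Ann.}, 191:21--28, 1971.

\bibitem[NZ24]{NZ}
D.~Neftin and M.~E. Zieve.
\newblock Monodromy groups of indecomposable coverings of bounded genus.
\newblock Preprint, 2024.

\bibitem[Pak18]{Pak1}
F.~Pakovich.
\newblock On algebraic curves $A(x)-B(y)=0$ of genus zero.
\newblock {\em Math. Z.}, 288:299--310, 2018.

\bibitem[Pak23]{Pak2}
F.~Pakovich.
\newblock Lower bounds for genera of fiber products.
\newblock {\em Int. Math. Res. Not. IMRN}, 2023.

\bibitem[Rit22]{Ritt}
J.~F. Ritt.
\newblock Prime and composite polynomials.
\newblock {\em Trans. Amer. Math. Soc.}, 23:51--66, 1922.

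\bibitem[Wat70]{Watkins}
M.~E. Watkins.
\newblock Connectivity of transitive graphs.
\newblock {\em J. Combinatorial Theory}, 8:23--29, 1970.

\end{thebibliography}

\end{document}
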